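\documentclass[12pt]{amsproc}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\Bt}{\mathrm B}
\newcommand{\e}{\varepsilon}
\newcommand{\dt}[1]{{\det}_{#1}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[Weighted $L^p$-$L^q$ norms of $k$-plane transforms]
{Exact weighted $L^p$-$L^q$ norms of $k$-plane transforms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rubin evaluated the norm of the $k$-plane transform from $L^p$ to $L^p$ with
radial power weights. We evaluate it from $L^p(|x|^\beta dx)$ to
$L^q(|\tau|^\beta d\tau)$, $p<q$, for all $\beta>0$ and $q\le 1+(n+\beta)/2$.
For the hyperplane Radon transform and the ``$j$-plane to hyperplane''
transform with $\beta\ge1$, the norm is found in the whole range of boundedness.
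The extremizers are radial, and equal weights form a threshold: if the power
of $|\tau|$ exceeds that of $|x|$, radial functions no longer give the norm.
\end{abstract}

\maketitle

\section{Introduction}

Exact norms of Radon-like transforms are of two kinds. Those of the first kind
are unweighted. Here the $L^p$-$L^q$ bounds for the $k$-plane transform are due
to Oberlin and Stein, Drury, and Christ \cite{OS,Dru,Ch84}. Baernstein and Loss
\cite{BL} proposed a value for the best constant and confirmed it in special
cases, and the endpoint $q=n+1$ was settled in \cite{Ch14,Dro,Fl}. Those of the
second kind were found by Rubin \cite{Ru14}. They allow radial power weights,
but require $p=q$. Rubin asked how the two kinds of inequalities are connected
\cite[Section 5]{Ru14}; see also \cite{Ru19}. Weighted estimates with $p<q$ for
radial functions can be found in \cite{DNO,KR,DK}. The recent paper \cite{DK}
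also computes operator norms, again for $p=q$.

In this article we extend Rubin's evaluation to a two-parameter family of
weighted inequalities with $p<q$, with no symmetry assumed of the function.
For $p=q$, averaging over rotations reduces the problem to radial functions.
For $p<q$ this reduction is false in general, as we shall prove. Nor does
rearrangement apply, since our weight on the space of planes is increasing.
The situation resembles that for the Caffarelli--Kohn--Nirenberg inequalities,
where symmetry breaks beyond the curve of Felli and Schneider \cite{FS} and
holds up to it \cite{DEL,FLZ}. We identify the counterpart of that curve for
the $k$-plane transform and compute the norm on it.

To state the results, let $\Pi_{n,k}$ be the manifold of $k$-planes
$\tau=\xi+u$ in $\R^n$, where $\xi$ lies in the Grassmannian $G_{n,k}$ and
$u\in\xi^\perp$. It carries the measure $d\tau=d\xi\,du$, with $d\xi$ the
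invariant probability measure. We write $|\tau|=|u|$, and $L^p_\mu(\Pi_{n,k})$
is the space with the norm $\|f\|_{p,\mu}=\||\tau|^\mu f\|_p$. For
$0\le j<k<n$, the $j$-plane to $k$-plane transform is
\[
(R_{j,k}f)(\xi+u)=\int_{\zeta\subset\tau}f(\zeta)\,d_\tau\zeta
=\int_{\eta\subset\xi}d_\xi\eta\int_{\eta^\perp\cap\xi}f(\eta+u+y)\,dy,
\]
where $d_\xi\eta$ is the invariant probability measure on the $j$-dimensional
subspaces of $\xi$. The $k$-plane transform is $R_k=R_{0,k}$. By dilation,
$R_{j,k}$ can be bounded from $L^p_\mu$ to $L^q_\nu$ only if
\begin{equation}\label{scal}
\mu+(n-j)/p=\nu+(n-k)/q+k-j .
\end{equation}
For $q=p$ and $\mu>k-n/p$, Theorem 1.1 of \cite{Ru14} gives
\begin{equation}\label{rubin}
\|R_k\|=\pi^{k/2}\Big(\frac{\sigma_{n-k-1}}{\sigma_{n-1}}\Big)^{1/p}
\frac{\Gamma((\mu+n/p-k)/2)}{\Gamma((\mu+n/p)/2)},
\end{equation}
where $\sigma_{n-1}$ is the area of $S^{n-1}$.

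We consider the case $\mu p=\nu q=\beta$, in which both measures carry the same
power of the distance. For given $\beta>k-n$ and $1<q<\infty$, relation
\eqref{scal} determines the other exponents. Setting
\begin{equation}\label{par1}
d=k-j,\qquad D=n-j+\beta,\qquad a=D/(q-1),
\end{equation}
we have
\begin{equation}\label{par2}
p=\frac{a+D}{a+d},\qquad q=\frac{a+D}{a},\qquad
\mu=\frac\beta p,\qquad\nu=\frac\beta q .
\end{equation}
With $\Bt$ denoting the beta function, put
\begin{equation}\label{const}
C_{j,k}=\frac{\pi^{d/2}\,\Gamma(\frac a2)}{\Gamma(\frac{a+d}2)}\;
\frac{\big[\frac12\sigma_{n-k-1}\Bt(\frac{D-d}2,\frac{a+d}2)\big]^{1/q}}
{\big[\frac12\sigma_{n-j-1}\Bt(\frac D2,\frac a2)\big]^{1/p}} .
\end{equation}

\begin{theorem}\label{T1}
Let $1\le k<n$, $\beta\ge0$, $1<q\le1+(n+\beta)/2$, and let
\eqref{par1}, \eqref{par2} hold with $j=0$. Then $R_k$ is bounded from
$L^p_\mu(\R^n)$ to $L^q_\nu(\Pi_{n,k})$, and $\|R_k\|=C_{0,k}$. The norm is
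attained at the functions
\begin{equation}\label{extr}
f(x)=c\,(\varrho^2+|x|^2)^{-(a+k)/2},\qquad c,\varrho>0 .
\end{equation}
If $\beta>0$ and $q<1+(n+\beta)/2$, there are no other nonnegative extremizers.
\end{theorem}

\begin{theorem}\label{T2}
Let $0\le j<k=n-1$, $\beta\ge1$, $1<q<\infty$, and let \eqref{par1},
\eqref{par2} hold. Then $R_{j,n-1}$ is bounded from $L^p_\mu(\Pi_{n,j})$ to
$L^q_\nu(\Pi_{n,n-1})$ if and only if $q\le(n+\beta+1)/(j+1)$. In this whole
range, $\|R_{j,n-1}\|=C_{j,n-1}$.
\end{theorem}

\begin{theorem}\label{T3}
Let $1\le k<n$, $1<p<q<\infty$, and $\nu q>\mu p$. If $R_k$ is bounded from
$L^p_\mu(\R^n)$ to $L^q_\nu(\Pi_{n,k})$, then its norm is strictly greater than
the norm of its restriction to radial functions.
\end{theorem}

Suppose that $\mu$ and $\nu$ in Theorem \ref{T1} are both increased by $\e>0$.
The operator stays bounded, because $|\tau|\le|x|$ for $x\in\tau$, and Theorem
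\ref{T3} applies. Thus, for given $p$ and $q$, Theorem \ref{T1} treats exactly
the largest weights for which radial functions are optimal. Our subject is the
case $\beta>0$. The value $\beta=0$ enters only as a limit, in which $C_{0,k}$
becomes the constant of \cite{BL}. As $q\to1$, $C_{0,k}$ tends to the constant
\eqref{rubin} with $p=1$.

The proof of Theorem \ref{T1} uses mass transport, in the tradition of
\cite{Ba,CNV}. The Monge--Amp\`ere measure of one convex function on $\R^n$
supplies a test density on every $k$-plane. The usual transport and ABP
arguments accept a homogeneous weight $w$ of degree $\beta$ when $w^{1/\beta}$
is concave \cite{CRS}, and this fails for $|x|^\beta$. We therefore transport
$\R^n$ to an $(n+1)$-parameter family of convex bodies, whose shape is governed
by a hypergeometric function. Transport between spaces of unequal dimensions
was used for a different sharp inequality in \cite{BE}. The cases that we leave
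open are listed in Section 5.

\section{Preliminaries}

\noindent{\bf Notation.} Throughout, $m=n-1$, and $P_\xi$ is the orthogonal
projection onto $\xi$. For a symmetric matrix $X$, we denote by $\dt\xi X$ the
determinant of the restriction of its quadratic form to $\xi$. Thus
$\dt\xi(I+c\,e\otimes e)=1+c|P_\xi e|^2$. If $X>0$ and $\theta\in S^{n-1}$, we
put $X_\theta=X\theta\cdot\theta$. The Schur complement $\hat X$ is the form
$e\mapsto\min_tX(e+t\theta)\cdot(e+t\theta)$ on $\theta^\perp$, and
$\det X=X_\theta\det\hat X$. Since $|P_{\xi^\perp}\theta|^2$ has the beta
distribution with parameters $(n-k)/2$ and $k/2$,
\begin{equation}\label{lam}
\lambda_\beta:=\int_{G_{n,k}}|P_{\xi^\perp}\theta|^\beta d\xi
=\frac{\Gamma(n/2)\,\Gamma((n-k+\beta)/2)}{\Gamma((n-k)/2)\,\Gamma((n+\beta)/2)} .
\end{equation}

\begin{lemma}\label{Lfib}
Let $X>0$, $\beta\ge0$, and let $\phi\ge0$ be a function on the Grassmannian
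$G_{m,k}$ of $\theta^\perp$. Then
\begin{multline*}
\int_{G_{n,k}}(\dt\xi X)^{-\frac{n+\beta}2}\phi(P_{\theta^\perp}\xi)\,
|P_{\xi^\perp}\theta|^\beta d\xi\\
=\lambda_\beta X_\theta^{-k/2}\int_{G_{m,k}}
(\dt\eta\hat X)^{-\frac{m+\beta}2}\phi(\eta)\,d\eta .
\end{multline*}
\end{lemma}

\begin{proof}
Almost every $\xi$ is a graph $\{e+(w\cdot e)\theta:e\in\eta\}$ with
$\eta\in G_{m,k}$ and $w\in\eta$, and then
$|P_{\xi^\perp}\theta|^2=(1+|w|^2)^{-1}$. The beta distribution above and
invariance under rotations about $\theta$ give
$d\xi=c\,(1+|w|^2)^{-n/2}dw\,d\eta$. Completing the square, we find $w_0\in\eta$,
independent of $w$, such that
\[
(1+|w|^2)\,\dt\xi X=(1+|w'|^2)\,\dt\eta\hat X,\qquad
w'=X_\theta^{1/2}(\hat X|_\eta)^{-1/2}(w+w_0).
\]
The powers of $1+|w|^2$ in the integral cancel, and
$dw=X_\theta^{-k/2}(\dt\eta\hat X)^{1/2}dw'$. This proves the formula up to a
constant, which is found by taking $X=I$, $\phi=1$.
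\end{proof}

For $\beta=0$ and $\phi=1$, induction on the dimension gives the formula of
Furstenberg and Tzkoni \cite{FT}: for $m\times m$ matrices $X>0$ and $k\le m$,
\begin{equation}\label{FT}
\int_{G_{m,k}}(\dt\eta X)^{-m/2}\,d\eta=(\det X)^{-k/2}.
\end{equation}

For nonnegative matrices $X,Y$ of equal size, $Y\ne0$, and $\beta>0$, we define
\[
\mathcal A(X,Y)=\frac1{\Bt(\beta,n)}\int_{\{s>0:\;X\ge sY\}}
\det(X-sY)\,s^{\beta-1}ds .
\]

\begin{lemma}\label{Lmink}
If $X,Y>0$ are $m\times m$ matrices, $1\le k\le m$, and $\beta>0$, then
\[
\int_{G_{m,k}}(\dt\eta X)^{-\frac{m+\beta}2}(\dt\eta Y)^{\frac\beta2}\,d\eta
\le\mathcal A(X,Y)^{-k/2}.
\]
\end{lemma}

\begin{proof}
The functional $\mathcal N(F)=(\int F^{-k/2}d\eta)^{-2/k}$ is increasing,
homogeneous of degree one, and concave on positive functions. Put
$x=(\dt\eta X)^{1/k}$ and $y=(\dt\eta Y)^{1/k}$. If $X>sY$, then \eqref{FT} and
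Minkowski's determinant inequality give
\[
\det(X-sY)=\mathcal N\big((\dt\eta(X-sY))^{m/k}\big)\le\mathcal N\big((x-sy)^m\big).
\]
We integrate in $s$ and use concavity:
\[
\mathcal A(X,Y)\le\mathcal N\Big(\int_0^{x/y}
\frac{(x-sy)^ms^{\beta-1}}{\Bt(\beta,m+1)}\,ds\Big)
=\mathcal N(x^{m+\beta}y^{-\beta}).\qedhere
\]
\end{proof}

\begin{lemma}\label{Lnec}
If $R_k:L^p_\mu(\R^n)\to L^q_\nu(\Pi_{n,k})$ is bounded, then $\nu\le\mu$.
\end{lemma}

\begin{proof}
Let $f$ be the indicator of the unit ball centered at $Te_n$, with $T$ large.
Then $\|f\|_{p,\mu}\asymp T^\mu$. The planes within distance $1/2$ of $Te_n$
with $|P_{\xi^\perp}e_n|\ge1/2$ form a set of fixed positive measure. On this
set $R_kf\asymp1$ and $|\tau|\asymp T$. Hence $T^\nu\le CT^\mu$.
\end{proof}

We also need two standard facts about a convex function $\Psi$ on $\R^l$. First,
at almost every $x$ it has a second order Taylor expansion, with gradient $y$
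and Hessian $M$, and
\begin{equation}\label{alex}
\sup\{|y'-y-Mw|:\ y'\in\partial\Psi(x+w)\}=o(|w|);
\end{equation}
see \cite[Theorem 14.25]{Vi}. Second, by the area formula (see \cite{Mc97}),
\begin{equation}\label{area}
\int_{\R^l}g(\nabla\Psi)\det\nabla^2\Psi\,dx\le\int_{\R^l}g(y)\,dy
\qquad\text{for Borel }g\ge0 .
\end{equation}

\section{The norm of the $k$-plane transform}

\subsection{Preparations}

In this subsection $\beta>0$ and $\gamma>0$ are fixed. Let
\[
V(z)={}_2F_1\Big(-\gamma,\frac{m+\beta+2}2;\frac{m+2}2;z\Big).
\]
Let $z_*$ be the first zero of $V$ in $(0,1)$, and $z_*=1$ if there is none.
On $[0,z_*)$ we define $U=-2zV'/V$, and we define $\delta$ by
\begin{equation}\label{o1}
(1-z)U=2\gamma z+\beta\delta .
\end{equation}
The hypergeometric equation
\[
2z(1-z)V''+[m+2-(m+\beta+4-2\gamma)z]V'+\gamma(m+\beta+2)V=0
\]
is equivalent to $2z((1+\delta)V)'+(m+\beta)\delta V=0$, that is, to
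\begin{equation}\label{o2}
2z\delta'+(m+\beta)\delta=(1+\delta)U .
\end{equation}
The function $\delta$ is analytic, $\delta(0)=0$, and $\delta'(0)=2\gamma/(m+2)$.
At any positive zero of $\delta$, \eqref{o1} and \eqref{o2} would give
$\delta'>0$. Therefore $\delta>0$, $U>0$ and $0<V<1$ on $(0,z_*)$. If $z_*<1$,
then $z_*$ is a simple zero of $V$, so $\delta(z)\to\infty$ as $z\to z_*$.

\begin{lemma}\label{Lkey}
Let $0\le z<z_*$, let $e\in\R^m$ be a unit vector, and put $T=|P_\eta e|^2$. Then
\[
\int_{G_{m,k}}(1-zT)^{-\frac{m+\beta}2}(1+\delta(z)T)^{-\frac\beta{2\gamma}}\,d\eta
\le V(z)^{-\frac k{2\gamma}} ,
\]
and the inequality is strict if $z>0$.
\end{lemma}

\begin{proof}
Put $\kappa=1-V^{1/\gamma}$, so that $2z\kappa'=(1-\kappa)U/\gamma$. By
\eqref{FT}, the right-hand side equals $\int(1-\kappa T)^{-m/2}d\eta$. It is
thus enough to show that
\[
\Xi(z,T)=(m+\beta)\log(1-zT)+\frac\beta\gamma\log(1+\delta T)-m\log(1-\kappa T)
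\]
is positive for $0<z<z_*$, $0<T\le1$. Let
$\mathcal D=2z\,\partial_z+\gamma^{-1}U\,T(1-T)\,\partial_T$. From \eqref{o1}
and \eqref{o2} we get
\begin{align*}
\mathcal D\log(1-\kappa T)&=-\frac{TU}\gamma,\qquad
\mathcal D\log(1-zT)=-\frac T\gamma\Big(U-\frac{\beta\delta}{1-zT}\Big),\\
\mathcal D\log(1+\delta T)&=T\Big(U-\frac{(m+\beta)\delta}{1+\delta T}
+\frac{(1+\gamma^{-1})U\delta(1-T)}{1+\delta T}\Big).
\end{align*}
Consequently,
\[
\mathcal D\,\Xi=\frac{\beta\delta T}\gamma\Big(\frac{m+\beta}{1-zT}
-\frac{m+\beta}{1+\delta T}+\frac{(1+\gamma^{-1})U(1-T)}{1+\delta T}\Big)>0 .
\]
Since $U/z$ is analytic at $0$, the integral curve of $\mathcal D$ through
$(z,T)$ can be followed back to $z=0$ within $0<T\le1$. There $\Xi=0$.
\end{proof}

Let $\theta\in S^{n-1}$ and $|y|<1$. Write $y=h\theta+ve$, where $v\ge0$ and
$e\perp\theta$ is a unit vector, and put $z=v^2/(1-h^2)$. We call the pair
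$(\theta,y)$ \emph{admissible} if $z<z_*$. Admissible pairs form an open set, on
which we define the continuous functions
\begin{equation}\label{WY}
W(\theta,y)=(1-h^2)^\gamma V(z),\qquad
Y(\theta,y)=P_{\theta^\perp}+\delta(z)\,e\otimes e .
\end{equation}

Let $\Omega$ be the set of triples $\omega=(r_0,\ell_0,\theta_0)$ with
$r_0,\ell_0>0$, $r_0+\ell_0<1$, and $\theta_0\in S^{n-1}$. We give it the measure
\[
d\Lambda=r_0^{\beta-1}\ell_0^m\,(1-(r_0+\ell_0)^2)^\gamma\,dr_0\,d\ell_0\,d\theta_0,
\]
where $d\theta_0$ is the surface measure. Its total mass is $\Bt(\beta,n)Z$, where
\begin{equation}\label{Z}
Z=\sigma_{n-1}\int_0^1h^{n+\beta-1}(1-h^2)^\gamma dh
=\tfrac12\sigma_{n-1}\Bt\big(\tfrac{n+\beta}2,\gamma+1\big).
\end{equation}
The next lemma attaches to each $\omega$ the support function $c_\omega$ of a
convex body of revolution. In the limit $\gamma=0$, this body is the ball of
radius $r_0$ centered at $\ell_0\theta_0$.

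\begin{lemma}\label{Lfam}
There are convex $1$-Lipschitz functions $c_\omega$ on $\R^n$, $\omega\in\Omega$,
vanishing at $0$ and jointly smooth in $x\ne0$ and $\omega$, with the following
property. For each $x=|x|\theta\ne0$ there is a continuous injective map
$\Phi_\theta:\omega\mapsto(r,y)$ from $\Omega$ to $(0,2)\times\R^n$ such that

{\rm(i)} $(\theta,y)$ is admissible, $\nabla c_\omega(x)=y$, and
$|x|\,\nabla^2c_\omega(x)=r\,Y(\theta,y)$;

{\rm(ii)} $\Phi_\theta$ takes $\Lambda$ to the measure
$r^{\beta-1}W(\theta,y)\,dr\,dy$ on $\Phi_\theta(\Omega)$.
\end{lemma}

\begin{proof}
For $-1\le t\le1$ put $r=h-t\ell$, $v^2=\ell^2(1-t^2)$, $z=v^2/(1-h^2)$, and
consider the system
\begin{equation}\label{ode}
\dot h=\ell,\qquad
\dot\ell=\frac{r\,\delta(z)}{1-t^2}=\frac{r\ell^2}{1-h^2}\,\frac{\delta(z)}z,
\end{equation}
with $h(1)=r_0+\ell_0$ and $\ell(1)=\ell_0$. It is smooth, up to $t=\pm1$, in
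the region where $r,\ell>0$, $h^2+v^2<1$ and $z<z_*$. In this region
\begin{gather}
\dot r=-t\dot\ell,\qquad \frac d{dt}(h^2+v^2)=2\ell r(1+\delta),\notag\\
\dot z=\frac{2\ell}{1-h^2}\,\big[r(\delta+z)-(1-z)t\ell\big].\label{zdot}
\end{gather}

We first check that the solution stays in a compact part of the region as $t$
decreases from $1$ to $-1$. We have $\ell\le\ell_0$ and
$z\le h^2+v^2\le h(1)^2<1$; in particular $r<2$. Also $r\ge r_0$ while $t\ge0$.
If $z_*<1$, choose $z_1\in(0,z_*)$ with $\delta(z_1)>\ell_0/r_0$. By
\eqref{zdot}, $\dot z>0$ whenever $z=z_1$, for either sign of $t$. Since
$z(1)=0$, it follows that $z<z_1$ throughout. In all cases, then, $\delta(z)/z$
is bounded. Hence $|\dot r|\le Cr$ and $|\dot\ell|\le C\ell$, and $r,\ell$ stay
away from zero. So the solution exists on $[-1,1]$.

Set $c_\omega(x)=|x|\,h(t)$ with $t=\theta\cdot\theta_0$. Differentiation gives
\begin{align*}
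\nabla c_\omega(x)&=r\theta+\ell\theta_0=h\theta+\ell(\theta_0-t\theta)=:y,\\
|x|\,\nabla^2c_\omega(x)&=rP_{\theta^\perp}
+\dot\ell\,(\theta_0-t\theta)\otimes(\theta_0-t\theta)=r\,Y(\theta,y).
\end{align*}
This defines $\Phi_\theta$ and proves (i). The function $c_\omega$ is convex on
the lines that miss the origin, and by continuity on all lines. It is
$1$-Lipschitz because $|y|<1$. The pair $(r,y)$ determines $\ell$, $\theta_0$,
$t$ and $h$, and then $\omega$ by uniqueness for \eqref{ode}. So $\Phi_\theta$
is injective.

For fixed $r$ we have $dy=\ell^md\ell\,d\theta_0$, and for fixed $t$ we have
$dr\,d\ell=dh\,d\ell$. Thus (ii) says that the flow of \eqref{ode} preserves
$J\,dh\,d\ell$, where $J=r^{\beta-1}\ell^m(1-h^2)^\gamma V(z)$. By Liouville's
theorem, we must show that $\dot J/J+\partial\dot\ell/\partial\ell=0$. Let
$Q=\ell(1-t^2)$. Then
\[
Q\,\frac{\dot r}r=-t\ell\delta,\qquad Q\,\frac{\dot\ell}\ell=r\delta,\qquad
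Q\,\frac{\partial\dot\ell}{\partial\ell}=-t\ell\delta+2rz\delta' ,
\]
and, by \eqref{zdot} and \eqref{o1},
\begin{align*}
Q\,\frac{\dot W}W&=-2\gamma z(r+t\ell)-U\big[r(\delta+z)-(1-z)t\ell\big]\\
&=t\ell\beta\delta+r\big[\beta\delta-(1+\delta)U\big].
\end{align*}
In $Q(\dot J/J+\partial\dot\ell/\partial\ell)$ the terms with $t\ell$ cancel.
What remains is $r[2z\delta'+(m+\beta)\delta-(1+\delta)U]$, which vanishes by
\eqref{o2}.
\end{proof}

\begin{lemma}\label{Ltr}
For every probability density $\rho$ on $\R^n$ there is a convex $1$-Lipschitz
function $\Psi$ with the following property. At almost every $x=|x|\theta$ with
$\rho(x)>0$, the Hessian $M=\nabla^2\Psi(x)$ is positive definite, the pair
$(\theta,y)$ with $y=\nabla\Psi(x)$ is admissible, and
\begin{equation}\label{MA}
Z\,\rho(x)\,|x|^{-\beta}\le W(\theta,y)\,\mathcal A(M,Y(\theta,y)).
\end{equation}
\end{lemma}

\begin{proof}
There is a probability measure $\varpi$ on $\R^n\times\Omega$, with marginals
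$\rho\,dx$ and $\Lambda/\Lambda(\Omega)$, whose support $S$ is cyclically
monotone. This means that
\begin{equation}\label{cyc}
\sum_{i=0}^N\big[c_{\omega_i}(x_{i+1})-c_{\omega_i}(x_i)\big]\le0
\end{equation}
whenever $(x_i,\omega_i)\in S$ and $x_{N+1}=x_0$. Indeed, if $\rho$ has compact
support, the function $c_\omega(x)$ is bounded and continuous there, and any
coupling that maximizes its integral will do \cite[Theorems 4.1 and 5.10]{Vi}.
In general we truncate $\rho$ and take a weak limit, as in \cite{Mc95}. The
limit exists along a subsequence by tightness, and \eqref{cyc} passes to its
support by continuity.

We now use Rockafellar's construction. Fix $(x_0,\omega_0)\in S$, and let
$\Psi(x)$ be the supremum of the sums in \eqref{cyc} over all finite chains in
$S$ that start at $(x_0,\omega_0)$, with $x_{N+1}=x$. Then $\Psi(x_0)=0$, and
$\Psi$ is convex and $1$-Lipschitz. Moreover, if $(x,\omega)\in S$, then
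$\Psi-c_\omega$ attains its minimum at $x$.

Let $E$ run through an increasing sequence of compact sets exhausting $\Omega$.
Let $\rho_E$ be the density of the first marginal of $\varpi|_{\R^n\times E}$,
so that $\rho_E\uparrow\rho$ almost everywhere. Fix a Lebesgue point $x\ne0$ of
$\rho_E$ at which $\rho_E(x)>0$ and \eqref{alex} holds. For $\e\ge0$ let
$B_\e=\{|w|\le\e\}$, and let $E_\e$ be the set of $\omega\in E$ for which
$\Psi-c_\omega$ attains its minimum somewhere in $x+B_\e$. Then
\begin{equation}\label{mass}
\int_{x+B_\e}\rho_E\le\frac{\Lambda(E_\e)}{\Bt(\beta,n)Z}.
\end{equation}
The sets $E_\e$, $\e>0$, are compact and nonempty, and they decrease to $E_0$.
So $E_0\neq\emptyset$. For $\omega\in E_0$ we have $\nabla c_\omega(x)=y$ and
$\nabla^2c_\omega(x)\le M$. Hence $(\theta,y)$ is admissible. Write
$Y=Y(\theta,y)$, and let $\Sigma_\e$ be the set of first coordinates of the
points of $\Phi_\theta(E_\e)$. The compact sets $\Sigma_\e$ decrease to
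$\Sigma_0$, and $M\ge rY/|x|$ for $r\in\Sigma_0$.

Let $\omega\in E_\e$, with minimum point $x+w$, and let
$(r,y')=\Phi_\theta(\omega)$. Then $\nabla c_\omega(x+w)\in\partial\Psi(x+w)$.
By \eqref{alex} and Lemma \ref{Lfam}(i),
\[
y'+\frac r{|x|}\,Y(\theta,y')\,w=y+Mw+o(\e),
\]
uniformly in $\omega$, because $E$ is compact. Thus $y'=y+O(\e)$, and $y'$ lies
within distance $o(\e)$ of the ellipsoid $y+(M-rY/|x|)B_\e$. By Lemma
\ref{Lfam}(ii) and Fubini's theorem,
\begin{align*}
\limsup_{\e\to0}\frac{\Lambda(E_\e)}{|B_\e|}
&\le W(\theta,y)\int_{\Sigma_0}\det\Big(M-\frac r{|x|}Y\Big)r^{\beta-1}dr\\
&\le \Bt(\beta,n)\,|x|^\beta\,W(\theta,y)\,\mathcal A(M,Y).
\end{align*}
With \eqref{mass}, this gives \eqref{MA} for each $\rho_E$, and hence for
$\rho$. Finally, $\mathcal A(M,Y)>0$ forces $M>0$.
\end{proof}

\subsection{Proof of Theorem \ref{T1}}

Here $D=n+\beta$, and the hypothesis on $q$ means that $a\ge2$. Put
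$\gamma=a/2-1$, define $Z$ by \eqref{Z}, and let
\[
Z_k=\int_{\{y\in\R^k:\,|y|<1\}}(1-|y|^2)^\gamma dy
=\frac{\pi^{k/2}\,\Gamma(a/2)}{\Gamma((a+k)/2)} .
\]

STEP 1. We begin with the lower bound. For $f_0=(1+|x|^2)^{-(a+k)/2}$ we have
$R_kf_0=Z_k(1+|\tau|^2)^{-a/2}$. Hence $\|f_0\|_{p,\mu}^p=Z$ and
$\|R_kf_0\|_{q,\nu}^q=Z_k^qZ'$, where
$Z'=\frac12\sigma_{n-k-1}\Bt(\frac{D-k}2,\frac{a+k}2)$. The ratio of the two
norms is $C_{0,k}$, and by dilation the same is true for all the functions
\eqref{extr}. By \eqref{lam}, $Z_kZ'=\lambda_\beta Z$. Since $q/p=1+k/a$, we get
\begin{equation}\label{Cq}
C_{0,k}^q=\lambda_\beta\,Z_k^{q-1}Z^{-k/a}.
\end{equation}

STEP 2. We prove the upper bound for $\beta>0$ and $a>2$. Let $f\ge0$ and
$\|f\|_{p,\mu}=1$. Apply Lemma \ref{Ltr} to $\rho=f^p|x|^\beta$. With
$y=\nabla\Psi(x)$, $M=\nabla^2\Psi(x)$ and $N=I-y\otimes y$, set
\[
\mathcal M(x,\xi)=Z_k^{-1}\,\dt\xi M\;(\dt\xi N)^\gamma,\qquad
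\dt\xi N=1-|P_\xi y|^2 .
\]
By Fubini's theorem, for almost every $\tau=\xi+u$ the convex function
$\Psi|_\tau$ has gradient $P_\xi y$ and Hessian $M|_\xi$ almost everywhere on
$\tau$. So \eqref{area} gives $\int_\tau\mathcal M\le1$. By H\"older's
inequality,
\[
(R_kf)(\tau)^q\le\int_{\tau\cap\{f>0\}}f^q\,\mathcal M^{1-q}.
\]
Since $|\tau|=|x|\,|P_{\xi^\perp}\theta|$ for $x=|x|\theta\in\tau$, it follows that
\begin{equation}\label{main}
\|R_kf\|_{q,\nu}^q\le Z_k^{q-1}\int_{\{f>0\}}f^q\,\mathcal I(x)\,|x|^\beta dx,
\end{equation}
where
\[
\mathcal I(x)=\int_{G_{n,k}}(\dt\xi M)^{-D/a}(\dt\xi N)^{-\gamma D/a}\,
|P_{\xi^\perp}\theta|^\beta d\xi .
\]

Fix $x$ as in Lemma \ref{Ltr}, and use the notation of \eqref{WY}. For
$\eta=P_{\theta^\perp}\xi$ let $\phi=\dt\eta Y=1+\delta(z)|P_\eta e|^2$. As
$2/a+2\gamma/a=1$, a second use of H\"older's inequality gives
\begin{equation}\label{H2}
\mathcal I(x)\le I_1^{2/a}I_2^{2\gamma/a},
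\end{equation}
where
\begin{align*}
I_1&=\int(\dt\xi M)^{-D/2}\phi^{\beta/2}\,|P_{\xi^\perp}\theta|^\beta d\xi,\\
I_2&=\int(\dt\xi N)^{-D/2}\phi^{-\beta/2\gamma}\,|P_{\xi^\perp}\theta|^\beta d\xi .
\end{align*}
Because $Y\theta=0$, we have
$\mathcal A(M,Y)=M_\theta\,\mathcal A(\hat M,Y|_{\theta^\perp})$. Lemmas
\ref{Lfib} and \ref{Lmink} therefore give
\[
I_1\le\lambda_\beta\,\mathcal A(M,Y)^{-k/2}.
\]
Next, $N_\theta=1-h^2$ and $\hat N=I-z\,e\otimes e$. Lemmas \ref{Lfib} and
\ref{Lkey} give
\begin{equation}\label{I2}
I_2\le\lambda_\beta(1-h^2)^{-k/2}V(z)^{-k/2\gamma}=\lambda_\beta W^{-k/2\gamma}.
\end{equation}
By \eqref{H2} and \eqref{MA},
\[
\mathcal I(x)\le\lambda_\beta\big(W\mathcal A(M,Y)\big)^{-k/a}
\le\lambda_\beta\,(Zf(x)^p)^{-k/a}.
\]
We insert this in \eqref{main}. Since $q-pk/a=p$, formula \eqref{Cq} yields
$\|R_kf\|_{q,\nu}\le C_{0,k}$.

STEP 3. Suppose that $\beta=0$ or $a=2$. If $f$ is bounded and has bounded
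support, both sides of the inequality
$\|R_kf\|_{q,\nu}\le C_{0,k}\|f\|_{p,\mu}$ depend continuously on $(\beta,a)$.
So the inequality follows from Step 2. Monotone convergence extends it to all
$f\ge0$.

STEP 4. Let $\beta>0$, $a>2$, and let $f\ge0$ be an extremizer of norm one.
Suppose that $f=0$ on a bounded set of positive measure, with indicator $g$.
Then $\|f+\e g\|_{p,\mu}=1+O(\e^p)$. On the other hand,
\[
\int R_kf\,R_kg\,d\tau=c\iint f(x)g(x')|x-x'|^{k-n}dx\,dx'>0,
\]
so $\|R_k(f+\e g)\|_{q,\nu}$ grows at least linearly in $\e$. This contradiction
shows that $f>0$ almost everywhere.

Hence \eqref{MA}, \eqref{H2} and \eqref{I2} are equalities almost everywhere.
By Lemma \ref{Lkey}, $z=0$. So $\nabla\Psi(x)$ is parallel to $x$, and
$\Psi=\psi(|x|)$ with $0<\psi'<1$. Equality in \eqref{MA} now reads
\begin{equation}\label{radMA}
Zf^p=(1-\psi'^2)^\gamma\,\psi''\,(\psi'/s)^{D-1},\qquad s=|x| .
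\end{equation}
Consider the increasing function
$s\mapsto\sigma_{n-1}\int_0^{\psi'(s)}h^{D-1}(1-h^2)^\gamma dh$. It takes values
in $[0,Z]$, and by \eqref{radMA} its pointwise derivative has integral $Z$. It
is therefore absolutely continuous, and so $\psi'$ is locally absolutely
continuous. Equality in \eqref{H2} means that $\dt\xi M/\dt\xi N$ does not
depend on $\xi$, that is, $s\psi''=\psi'(1-\psi'^2)$. Thus
$\psi'=s(\varrho^2+s^2)^{-1/2}$, and \eqref{radMA} gives \eqref{extr}.
\hfill$\square$

\subsection{Proof of Theorem \ref{T3}}

We show that a radial maximizer exists and that a small translation improves
it. The following expansions will be used.

\begin{lemma}\label{Lexp}
Let $l\ge1$, $\beta>0$, and let $\Phi\ge0$ be bounded on $[0,\infty)$, with
$0<I=\int_{\R^l}\Phi(|u|^2)|u|^\beta du<\infty$. If $l=1$, assume that
$|\Phi(s)-\Phi(0)|\le C\sqrt s$. Then there is a number $L$, positive if
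$l\ge2$, such that, as $\e\downarrow0$ and $w\to0$,
\begin{align*}
\int\Phi(|u|^2+\e)\,|u|^\beta du&=I-\e L+o(\e),\\
\int\Phi(|u-w|^2)\,|u|^\beta du&=I+\frac\beta l\,|w|^2L+o(|w|^2).
\end{align*}
\end{lemma}

\begin{proof}
The two expansions are linear in $\Phi$. For $\Phi(s)=e^{-s}$ they hold with
$L=I$, by direct computation. If $l=1$, we subtract $\Phi(0)e^{-s}$, and so may
assume that $\Phi(s)=O(\sqrt s)$. In all cases the integral
\[
L=\frac{l+\beta-2}2\int\Phi(|u|^2)\,|u|^{\beta-2}du
\]
now converges absolutely. The integrals in the lemma equal
\[
\frac{\sigma_{l-1}}2\int_\e^\infty\Phi(s)(s-\e)^{\frac{l+\beta}2-1}ds
\quad\text{and}\quad\int\Phi(|u|^2)\,|u+w|^\beta du .
\]
The regions $s<2\e$ and $|u|<2|w|$ contribute $o(\e)$ and $o(|w|^2)$,
respectively, both to these integrals and to $I$. Outside them we use Taylor's
formula and dominated convergence. In the second integral we first average over
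the direction of $u$, and use $\Delta|u|^\beta=\beta(l+\beta-2)|u|^{\beta-2}$.
\end{proof}

STEP 1. Put $\beta_1=\mu p$ and $\beta_2=\nu q$. By Lemma \ref{Lnec},
$\nu q>\mu p\ge\nu p$. Hence $0<\nu\le\mu$ and $0<\beta_1<\beta_2$. By
\eqref{scal},
\[
\alpha:=\nu+(n-k)/q=\mu+n/p-k>0 .
\]
If $f=F(|x|^2)$, then $R_kf=H(|\tau|^2)$, where
\begin{equation}\label{abel}
H(s)=\frac{\sigma_{k-1}}2\int_0^\infty F(s+s')\,s'^{\,k/2-1}ds' .
\end{equation}
Let $\varphi(t)=e^{(\alpha+k)t}F(e^{2t})$ and $\chi(t)=e^{\alpha t}H(e^{2t})$.
The weighted norms of $f$ and $R_kf$ are constant multiples of
$\|\varphi\|_{L^p(\R)}$ and $\|\chi\|_{L^q(\R)}$, and
\begin{equation}\label{conv}
\chi(t)=\int_0^\infty K(s)\varphi(t+s)\,ds,\qquad
K(s)=\sigma_{k-1}e^{-\alpha s}(1-e^{-2s})^{k/2-1}.
\end{equation}
There is a $\vartheta\in(1/p-1/q,1)$ with $K\in L^1\cap L^{1/(1-\vartheta)}$.
For $k\ge2$ this is clear. For $k=1$ it holds because
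$n(1/p-1/q)=1+\nu-\mu-1/q<1$, so that $1/p-1/q<1/2$.

By \cite[Theorem 1]{KS}, convolution with a kernel in $L^r$ attains its norm
from $L^p$ to $L^q$ whenever $1/p+1/r=1+1/q$ and $1<p,q,r<\infty$. So there is a
radial maximizer, which we may take nonnegative. Its Euler--Lagrange equation is
\begin{equation}\label{EL}
\varphi(t)^{p-1}=c\int_0^\infty K(s)\chi(t-s)^{q-1}ds .
\end{equation}

STEP 2. We show that $F$ is bounded. Suppose that $\varphi\in L^{1/x}$ with
$0<x\le1/p$. Young's inequality, applied to \eqref{conv} and \eqref{EL}, shows
that either $\varphi\in L^\infty$, or $\varphi\in L^{1/x'}$ with
\[
0<x'=\frac{(q-1)x-q\vartheta}{p-1}\le x-\frac{q(\vartheta-1/p+1/q)}{p-1}.
\]
After finitely many steps we reach $\varphi\in L^\infty$. Then $\chi$ is bounded
and tends to $0$ at $-\infty$.

Let $\bar\chi(t)=\sup_{s\le t}\chi(s)$ and $\varkappa=(q-1)/(p-1)>1$. By
\eqref{EL}, $\varphi\le C\bar\chi^\varkappa$, and hence
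$\bar\chi(t)\le C\int K(s)\bar\chi(t+s)^\varkappa ds$. Fix
$\alpha'\in(\alpha/\varkappa,\alpha)$ and put $K'=\int K(s)e^{\alpha's}ds$. We
split the integral at $t+s=t_0$, where $t_0$ is chosen so that
$C\bar\chi(t_0)^{\varkappa-1}\le1/(2K')$. This gives
\[
\bar\chi(t)\le\frac1{2K'}\int_0^\infty K(s)\bar\chi(t+s)\,ds+C'e^{\alpha't},
\qquad t\in\R .
\]
For every $\e>0$, the finite number $\sup_t\bar\chi(t)/(\e+e^{\alpha't})$ is
therefore at most $2C'$. Thus $\varphi\le C\min(1,e^{\varkappa\alpha't})$. Now
\eqref{conv} gives $\chi\le Ce^{\alpha t}$, and so
$\varphi\le Ce^{\varkappa\alpha t}$. Since
\[
(p-1)(\varkappa\alpha-\alpha-k)=\beta_2-\beta_1>0,
\]
we conclude that $F(s)\le C(1+s)^{-(\alpha+k)/2}$. By \eqref{abel}, $H$ is
bounded and $|H(s)-H(0)|\le C\sqrt s$.

STEP 3. Apply Lemma \ref{Lexp} to $F^p$ with $(l,\beta)=(n,\beta_1)$, and to
$H^q$ with $(l,\beta)=(n-k,\beta_2)$. Denote the resulting quotients $L/I$ by
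$L_1$ and $L_2$; then $L_1>0$. By \eqref{abel}, $F(\cdot+\e)$ is transformed
into $H(\cdot+\e)$. Maximality among radial functions therefore gives
$L_2/q\ge L_1/p$. Next, $R_k$ takes $f(x-w)$ to $H(|u-P_{\xi^\perp}w|^2)$, and
the mean of $|P_{\xi^\perp}w|^2$ is $(n-k)|w|^2/n$. So translation by $w$
changes $\log(\|R_kf\|_{q,\nu}/\|f\|_{p,\mu})$ by
\[
\frac{|w|^2}n\Big(\frac{\beta_2L_2}q-\frac{\beta_1L_1}p\Big)+o(|w|^2)
\ge\frac{(\beta_2-\beta_1)L_1}{np}\,|w|^2+o(|w|^2).
\]
This is positive for small $w\ne0$. \hfill$\square$

\section{The $j$-plane to hyperplane transform}

\subsection{Preparations}

Let $0\le j<k<n$ and $a,b>0$. Put $\beta=b-(n-k)$, so that $D=b+d$, and define
$p,q,\mu,\nu$ by \eqref{par2}. Then
\[
p=\frac{a+b+d}{a+d},\qquad q'=\frac q{q-1}=\frac{a+b+d}{b+d}.
\]
Let $f_0(\zeta)=(1+|\zeta|^2)^{-(a+d)/2}$ on $\Pi_{n,j}$, and
$g_0(\tau)=(1+|\tau|^2)^{-(b+d)/2}$ on $\Pi_{n,k}$. As in Step 1 of the proof of
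Theorem \ref{T1}, $g_0$ is a multiple of $(R_{j,k}f_0)^{q-1}$, and
$\|R_{j,k}f_0\|_{q,\nu}=C_{j,k}\|f_0\|_{p,\mu}$.

Let $\mathbb P$ be the probability measure on flags $\zeta\subset\tau$ that is
proportional to $f_0(\zeta)g_0(\tau)|\tau|^\beta d_\tau\zeta\,d\tau$. Denote by
$\mathcal H_{j,k}(a,b)\in[1,\infty]$ the best constant in the inequality
\[
\int F(\zeta)\,G(\tau)\,d\mathbb P\le\mathcal H_{j,k}(a,b)\,
\|F\|_{L^p(\mathbb P)}\|G\|_{L^{q'}(\mathbb P)},\qquad F,G\ge0 .
\]

\begin{lemma}\label{Lpol}
The norm of $R_{j,k}:L^p_\mu\to L^q_\nu$ equals $C_{j,k}\mathcal H_{j,k}(a,b)$.
Moreover,
\[
\mathcal H_{j,k}(a,b)=\mathcal H_{n-1-k,\,n-1-j}(b,a).
\]
\end{lemma}

\begin{proof}
Under $\mathbb P$, the pair $t=|\zeta|^2$, $s=|\tau|^2$ has a density
proportional to
\[
(1+t)^{-(a+d)/2}(1+s)^{-(b+d)/2}s^{b/2-1}(t-s)^{d/2-1},\qquad0<s<t .
\]
Equivalently, $x_1=1/(1+t)$ and $x_2=s/(1+s)$ have the Dirichlet density
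\begin{equation}\label{dir}
c\,x_1^{a/2-1}x_2^{b/2-1}(1-x_1-x_2)^{d/2-1}.
\end{equation}
Integrating out one variable, we see that the marginals of $\mathbb P$ are
proportional to $f_0^p|\zeta|^\beta d\zeta$ and $g_0^{q'}|\tau|^\beta d\tau$.
The first assertion follows by putting $f=Ff_0$ and $g=Gg_0$ in the bilinear
form $\int(R_{j,k}f)\,g\,|\tau|^\beta d\tau$.

For a plane $\zeta$ that misses the origin, let
$\zeta^\circ=\{y:\ x\cdot y=1\text{ for all }x\in\zeta\}$ be its polar plane.
Polarity is an involution that reverses inclusions and commutes with $O(n)$. It
satisfies $\dim\zeta^\circ=n-1-\dim\zeta$ and $|\zeta^\circ|=1/|\zeta|$. So the
map $(\zeta,\tau)\mapsto(\tau^\circ,\zeta^\circ)$ preserves $d$ and interchanges
$x_1$ and $x_2$. The group $O(n)$ is transitive on the flags with given
$(x_1,x_2)$, so $\mathbb P$ is determined by \eqref{dir} and rotation
invariance. Hence its image is the measure of the same kind on flags of
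dimensions $(n-1-k,n-1-j)$, with $a$ and $b$ interchanged. This interchange also
swaps $p$ and $q'$.
\end{proof}

\subsection{Proof of Theorem \ref{T2}}

Here $b=1+\beta\ge2$. By Lemma \ref{Lpol},
\[
\|R_{j,n-1}\|=C_{j,n-1}\,\mathcal H_{0,n-1-j}(b,a).
\]
The last constant belongs to the $(n-1-j)$-plane transform, with $b$ in the role
of $a$ and with the weight exponent $a-j-1$. If $a\ge j+1$, it equals $1$ by
Theorem \ref{T1}. If $a<j+1$, the weight exponent is negative, and the constant
is infinite by Lemma \ref{Lnec}. Finally, $a\ge j+1$ is the same as
$q\le(n+\beta+1)/(j+1)$. \hfill$\square$

\section{Further results and open problems}

{\bf 1.} The dual transform $R^*_{j,k}$ averages a function over the $k$-planes
that contain a given $j$-plane. It is the adjoint of $R_{j,k}$. Under the
hypotheses of Theorem \ref{T1}, or in the range of boundedness in Theorem
\ref{T2}, it therefore maps $L^{q'}_{-\nu}(\Pi_{n,k})$ to
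$L^{p'}_{-\mu}(\Pi_{n,j})$ with norm $C_{j,k}$.

{\bf 2.} We conjecture that $\|R_{j,k}\|=C_{j,k}$ for all $j<k$, all
$\beta>0$, and all $1<q\le(n+\beta+1)/(j+1)$. We have not proved this in full.
For $R_k$ with $\beta>0$, the missing range is
$1+(n+\beta)/2<q\le n+\beta+1$, except when $k=n-1$ and $\beta\ge1$. In that
range $\gamma<0$, and \eqref{H2} is not available. The case $0<j<k<n-1$ is not
treated here.

{\bf 3.} The region $\nu q<\mu p$ lies between Rubin's case $p=q$ and the
surface of Theorem \ref{T1}. We do not know in general where in this region
radial functions give the norm. For the Radon transform in $\R^3$ with $q=2$
and $\nu>0$, the answer follows from the theorem of Dolbeault, Esteban and Loss.

\begin{proposition}
Let $n=3$, $k=q=2$, $1<p<2$, $\nu>0$, and $\mu=\nu+5/2-3/p$. The norm of
$R_2:L^p_\mu\to L^2_\nu$ equals its norm on radial functions if and only if
$2\nu\le\mu p$.
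\end{proposition}

\begin{proof}
The radial norm is finite by \eqref{conv} and Young's inequality, so the
condition is necessary by Theorem \ref{T3}. Conversely, put $\alpha=\nu+1/2$.
The condition then reads $p'\le2+2/\alpha$. Let
$\varphi(t,\theta)=e^{(\alpha+2)t}f(e^t\theta)$, and let $\tau$ be the plane
$x\cdot\theta'=e^t$. The hemispherical representation in \cite{Ru14} gives
\[
e^{\alpha t}(R_2f)(\tau)=\int_{\theta\cdot\theta'>0}
\varphi(t-\log\theta\cdot\theta',\theta)\,(\theta\cdot\theta')^{\alpha-1}d\theta
=:2\pi\,(\mathcal T\varphi)(t,\theta').
\]
So we must study $\mathcal T:L^p\to L^2$ on $\R\times S^2$. By the Funk--Hecke
formula, $\mathcal T$ multiplies the product of $e^{iyt}$ and a spherical
harmonic of degree $l$ by $m_l=\int_0^1P_l(c)\,c^{s-1}dc$. Here $s=\alpha-iy$
and $P_l$ is the Legendre polynomial. Explicitly,
\[
m_0=\frac1s,\qquad m_1=\frac1{s+1},\qquad m_{l+2}=\frac{s-l-1}{s+l+2}\,m_l .
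\]
Let $Q_l=|s|^2+(\alpha+\frac12)l(l+1)$. Then $Q_l|m_l|^2=1$ for $l=0,1$, and
\[
Q_{l+2}-|s+l+2|^2=Q_l-|s-l-1|^2=\nu(l+1)(l+2)>0 .
\]
Since $|s-l-1|\le|s+l+2|$, induction gives $Q_l|m_l|^2\le1$ for all $l$. Hence
$\psi=\mathcal T^*g$ satisfies
\[
\mathcal E(\psi):=\|\partial_t\psi\|_2^2+(\alpha+\tfrac12)\|\nabla_\theta\psi\|_2^2
+\alpha^2\|\psi\|_2^2\le\|g\|_2^2 .
\]
Equality holds if $g$ depends on $t$ alone, and every $\psi\in H^1(\R)$ comes
from such a $g$.

By \cite{DEL}, if $2<p'<6$ and $0<c\le8/(p'^2-4)$, then the quotient
$(\|\nabla\psi\|_2^2+c\|\psi\|_2^2)/\|\psi\|_{p'}^2$ on $\R\times S^2$ is
minimized by a function of $t$ alone. After rescaling $t$, this applies to
$\mathcal E$ with $c=\alpha^2/(\alpha+\frac12)$. The condition on $c$ is exactly
$p'\le2+2/\alpha$, and $2+2/\alpha<6$. So the norm of $\mathcal T^*$, and hence
that of $\mathcal T$, is attained on functions of $t$ alone.
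\end{proof}

\begin{thebibliography}{99}

\bibitem{BL} A. Baernstein II and M. Loss, \emph{Some conjectures about $L^p$
norms of $k$-plane transforms}, Rend. Sem. Mat. Fis. Milano \textbf{67} (1997),
9--26.

\bibitem{Ba} F. Barthe, \emph{On a reverse form of the Brascamp--Lieb
inequality}, Invent. Math. \textbf{134} (1998), 335--361.

\bibitem{BE} S. Brendle and M. Eichmair, \emph{Proof of the
Michael--Simon--Sobolev inequality using optimal transport}, J. Reine Angew.
Math. \textbf{804} (2023), 1--10.

\bibitem{CRS} X. Cabr\'e, X. Ros-Oton, and J. Serra, \emph{Sharp isoperimetric
inequalities via the ABP method}, J. Eur. Math. Soc. \textbf{18} (2016),
2971--2998.

\bibitem{Ch84} M. Christ, \emph{Estimates for the $k$-plane transform}, Indiana
Univ. Math. J. \textbf{33} (1984), 891--910.

\bibitem{Ch14} M. Christ, \emph{Extremizers of a Radon transform inequality},
Advances in Analysis: The Legacy of Elias M. Stein, Princeton Univ. Press, 2014,
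84--107.

\bibitem{CNV} D. Cordero-Erausquin, B. Nazaret, and C. Villani, \emph{A
mass-transportation approach to sharp Sobolev and Gagliardo--Nirenberg
inequalities}, Adv. Math. \textbf{182} (2004), 307--332.

\bibitem{DK} A. Deshmukh and A. Kumar, \emph{On the mapping properties of a
radially power-weighted $k$-plane transform}, arXiv:2610.04503.

\bibitem{DEL} J. Dolbeault, M. J. Esteban, and M. Loss, \emph{Rigidity versus
symmetry breaking via nonlinear flows on cylinders and Euclidean spaces},
Invent. Math. \textbf{206} (2016), 397--440.

\bibitem{Dro} A. Drouot, \emph{Sharp constant for a $k$-plane transform
inequality}, Anal. PDE \textbf{7} (2014), 1237--1252.

\bibitem{Dru} S. W. Drury, \emph{Generalizations of Riesz potentials and $L^p$
estimates for certain $k$-plane transforms}, Illinois J. Math. \textbf{28}
(1984), 495--512.

\bibitem{DNO} J. Duoandikoetxea, V. Naibo, and O. Oruetxebarria,
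\emph{$k$-plane transforms and related operators on radial functions}, Michigan
Math. J. \textbf{49} (2001), 265--276.

\bibitem{FLZ} S. Fan, G.-D. Li, and J. Zhang, \emph{Symmetry and symmetry
breaking for the general-$p$ Caffarelli--Kohn--Nirenberg inequality},
arXiv:2611.38792.

\bibitem{FS} V. Felli and M. Schneider, \emph{Perturbation results of critical
elliptic equations of Caffarelli--Kohn--Nirenberg type}, J. Differential
Equations \textbf{191} (2003), 121--142.

\bibitem{Fl} T. C. Flock, \emph{Uniqueness of extremizers for an endpoint
inequality of the $k$-plane transform}, J. Geom. Anal. \textbf{26} (2016),
570--602.

\bibitem{FT} H. Furstenberg and I. Tzkoni, \emph{Spherical functions and
integral geometry}, Israel J. Math. \textbf{10} (1971), 327--338.

\bibitem{KS} G. Kalachev and S. Sadov, \emph{On maximizers of convolution
operators in $L_p$ spaces}, arXiv:1712.08836; Sb. Math. \textbf{210} (2019).

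\bibitem{KR} A. Kumar and S. K. Ray, \emph{Weighted estimates for the $k$-plane
transform of radial functions on Euclidean spaces}, Israel J. Math. \textbf{188}
(2012), 25--56.

\bibitem{Mc95} R. J. McCann, \emph{Existence and uniqueness of monotone
measure-preserving maps}, Duke Math. J. \textbf{80} (1995), 309--323.

\bibitem{Mc97} R. J. McCann, \emph{A convexity principle for interacting gases},
Adv. Math. \textbf{128} (1997), 153--179.

\bibitem{OS} D. M. Oberlin and E. M. Stein, \emph{Mapping properties of the
Radon transform}, Indiana Univ. Math. J. \textbf{31} (1982), 641--650.

\bibitem{Ru14} B. Rubin, \emph{Weighted norm inequalities for $k$-plane
transforms}, Proc. Amer. Math. Soc. \textbf{142} (2014), 3455--3467;
arXiv:1207.5180.

\bibitem{Ru19} B. Rubin, \emph{Norm estimates for $k$-plane transforms and
geometric inequalities}, Adv. Math. \textbf{349} (2019), 29--55.

\bibitem{Vi} C. Villani, \emph{Optimal Transport: Old and New}, Springer, 2009.

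\end{thebibliography}

\end{document}
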